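\documentclass[12pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathtools,enumerate,shuffle,geometry}
\usepackage[pdfborder={0 0 0}]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\fmes}{\mathcal{G}^{f}}
\newcommand{\fqmf}{\widetilde{\mathcal{M}}^{f}}
\newcommand{\gA}{\mathfrak{A}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\fD}{\mathfrak{D}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\tH}{\widetilde{\mathcal{H}}}
\newcommand{\sltwo}{\mathfrak{sl}_2}
\newcommand{\os}{\circledast}
\newcommand{\eps}{\varepsilon}
\newcommand{\SG}{\sum_{\Gamma}}
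\newcommand{\Sc}{\sum_{\mathrm{cyc}}}
\DeclareMathOperator{\Res}{Res}
\DeclareRobustCommand{\ai}{\genfrac{[}{]}{0pt}{}}

\title[Swap-equivariant derivations]{The swap-equivariant derivations of\\ formal multiple Eisenstein series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bachmann and van Ittersum showed that formal multiple Eisenstein series form an $\sltwo$-algebra. They used three derivations of the underlying stuffle algebra which commute with the swap, and asked for all derivations with this property. We answer this question. These derivations form the semidirect product of $\sltwo$ with the completed Lie algebra of swap invariant alternil bimoulds which are even in depth one. In particular, the uniqueness statements and the description in weight $-3$ which they found numerically are true. The main step is a rigidity theorem: a derivation for both the stuffle product and its swap is determined by its constant term, up to the weight operator and the formal derivative $q\frac{d}{dq}$. We also determine all automorphisms of the stuffle algebra which commute with the swap.
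\end{abstract}

\maketitle

\section{Introduction}

Formal multiple Eisenstein series are defined by two structures on a space of words: the stuffle product and the swap. In this paper we determine all derivations and all automorphisms which respect both. We begin with the definitions and with the symmetries that were known before.

\subsection{Formal multiple Eisenstein series}
Let $V$ be the $\Q$-vector space with basis the words $\ai{k_1,\dots,k_r}{d_1,\dots,d_r}$ in the letters $\ai{k}{d}$, where $k\geq1$ and $d\geq 0$. Such a word has \emph{depth} $r$, \emph{lower weight} $\sum d_i$ and \emph{weight} $\sum (k_i+d_i)$. We put $z_k=\ai{k}{0}$. The \emph{stuffle product} $*$ is the quasi-shuffle product on $V$ in which two letters merge by adding their entries. Collect the words in the series $\gA_0=1$ and
\[
\gA_r\binom{X_1,\dots,X_r}{Y_1,\dots,Y_r}=\sum\ai{k_1,\dots,k_r}{d_1,\dots,d_r}\prod_{i=1}^r X_i^{k_i-1}\frac{Y_i^{d_i}}{d_i!},
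\]
and write $e(X,Y)$ for $\gA_1$. The \emph{swap} is the linear involution $\sigma$ of $V$ with
\[
\sigma\gA_r\binom{X_1,\dots,X_r}{Y_1,\dots,Y_r}=\gA_r\binom{Y_1+\dots+Y_r,\dots,Y_1+Y_2,Y_1}{X_r,X_{r-1}-X_r,\dots,X_1-X_2}.
\]
The algebra $\fmes$ of \emph{formal multiple Eisenstein series} of Bachmann and van Ittersum \cite{BI} is the quotient of $(V,*)$ by the ideal generated by the image of $\sigma-1$. Write $G_k$ for the class of $z_k$. The subalgebra $\fqmf=\Q[G_2,G_4,G_6]$ is isomorphic to the algebra of quasimodular forms.

\subsection{Derivations and \texorpdfstring{$\sltwo$}{sl2}-algebras}
Let $\fD$ be the Lie algebra of all derivations of $(V,*)$ which are \emph{$\sigma$-equivariant}, i.e., commute with $\sigma$. It acts on $\fmes$. In \cite[Section~4]{BI} four elements $D,W,\omega,\delta\in\fD$ of weights $2,0,-1,-2$ are constructed. Here $W$ multiplies a word by its weight, and
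\[
D\gA_r=\sum_{i=1}^r\partial_{X_i}\partial_{Y_i}\gA_r,\qquad \omega e=1,\qquad \delta e=XY\,e-\tfrac12(X+Y).
\]
They satisfy $[W,D]=2D$, $[W,\delta]=-2\delta$ and $[\delta,D]=W$. This gives the main result of that paper \cite[Theorem~1.2]{BI}: $\fmes$ is an $\sltwo$-algebra, and the action extends the classical one on quasimodular forms.

On the basis of computer experiments, \cite[Remarks~4.13 and~4.14]{BI} predict that $D,W,\omega,\delta$ span the part of $\fD$ in weights $-2,\dots,2$. They also predict that $[\omega,\delta]$ and an explicit operator $\omega_3$ form a basis in weight $-3$, and they pose the problem of finding all of $\fD$.

Much has been learned since about the existence of such symmetries. The $\sltwo$-action preserves the span of the formal series with all $k_i\geq2$ and $d_i=0$ \cite{BKM}, and it descends to the classical multiple Eisenstein series \cite{BKan}. To describe the further derivations, identify a linear form $B$ on $V$ with the bimould $(B_r)_{r\geq0}$, where $B_r=B(\gA_r)$. We say that $B$ has weight $k$ if it vanishes on the words of all other weights. For $k\geq1$ let $\fB_k$ be the space of forms $B$ of weight $k$ such that
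\[
B\sigma=B,\qquad B(u*v)=0\ \text{ for non-empty words }u,v,\qquad B_1(-X,-Y)=B_1(X,Y).
\]
Bachmann and Kawamura \cite{BKaw} proved that $\bigoplus_k\fB_k$ is a Lie algebra for the uri bracket of K\"uhn and Schneps (see \cite{BKS}), and that it is isomorphic to Burmester's $\mathfrak{bm}_0$ \cite{Bu}. An $\sltwo$-action on it is studied in \cite{Ba}. Bachmann and Burmester \cite{BB} constructed a coaction on $\fmes$ through which this Lie algebra acts by derivations.

These results produce derivations, but they give no upper bound for $\fD$. Our main theorem says that nothing else occurs. Let $\eps:V\to\Q$ be the coefficient of the empty word, and call the linear form $\eps\Theta$ the \emph{constant term} of a linear map $\Theta:V\to V$.

\begin{theorem}\label{thm:main}
\begin{enumerate}[{\upshape(i)}]
\item For each $B\in\fB_k$ there is exactly one $\omega_B\in\fD$ of weight $-k$ with constant term $B$.
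\item With $\fn=\prod_{k\geq1}\{\omega_B\mid B\in\fB_k\}$ we have
\[
\fD=(\Q D\oplus\Q W\oplus\Q\delta)\ltimes\fn\;\cong\;\sltwo\ltimes\prod_{k\geq1}\fB_k .
\]
\item The action of $\fD$ on $\fmes$ is faithful and preserves $\fqmf$. The kernel of the action on $\fqmf$ is $\fn$.
\end{enumerate}
\end{theorem}

In small weights this confirms the predictions of \cite{BI}.

\begin{corollary}\label{cor:small}
Up to scalars, $D,W,\omega,\delta$ are the only homogeneous $\sigma$-equivariant derivations of weight at least $-2$. The operator $\omega_3$ of \cite[Remark~4.14]{BI} is a $\sigma$-equivariant derivation, and $\omega_3$ and $[\omega,\delta]$ form a basis in weight $-3$.
\end{corollary}

The operators $\omega_B$ are the linearization of the group law of \cite{BKaw,BB}, and we claim no novelty for them. We include a short proof that they commute with $\sigma$ on all of $V$. The new content of Theorem~\ref{thm:main} is that the list is complete. This rests on a rigidity theorem which needs less than $\sigma$-equivariance. Define a second product on $V$ by
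\[
u\os v=\sigma(\sigma u*\sigma v).
\]
Every element of $\fD$ is a \emph{$(*,\os)$-derivation}, by which we mean a derivation for both products.

\begin{theorem}\label{thm:rigid}
A $(*,\os)$-derivation of $V$ with constant term zero is a linear combination of $D$ and $W$.
\end{theorem}

No compatibility with the weight, the depth or a coproduct is assumed here.

\subsection{Automorphisms}
The same method determines the full symmetry group. For $\lambda\in\Q^\times$ let $\lambda^W$ multiply the words of weight $k$ by $\lambda^k$.

\begin{theorem}\label{thm:aut}
The automorphisms of the algebra $(V,*)$ which commute with $\sigma$ are exactly the maps $\exp(\Theta)\,\lambda^W$ with $\Theta\in\Q\delta\oplus\fn$ and $\lambda\in\Q^\times$. The pair $(\Theta,\lambda)$ is unique.
\end{theorem}

\subsection{Overview}
Section~\ref{sec:products} contains two families of relations among products of letters. Section~\ref{sec:existence} treats the derivations $\omega_B$. Theorem~\ref{thm:rigid} is proved in Section~\ref{sec:rigid}, which does not depend on Section~\ref{sec:existence}. There we first reduce to depth one, and then solve the functional equations which come from Section~\ref{sec:products}. Theorems~\ref{thm:main} and~\ref{thm:aut} are proved in Sections~\ref{sec:lie} and~\ref{sec:aut}. We do not address the separate problem of computing $\dim\fB_k$ for all $k$.

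\section{The stuffle product and its swap}\label{sec:products}

\subsection{Generating series}
We write a series in $r$ pairs of variables $a_i=(X_i,Y_i)$ as $F(a_1\cdots a_r)$, and extend this notation linearly in the word $a_1\cdots a_r$. By $F(a_1\cdots a_r\,|\,t)$ we mean the result of replacing every $X_i$ by $X_i-t$. The words \emph{even} and \emph{odd} refer to changing the sign of all variables. We also use the coordinates
\[
b_i=(X_i-X_{i+1},Z_i),\qquad Z_i=Y_1+\dots+Y_i,\qquad X_{r+1}=0,
\]
and write $\widetilde F(b_1\cdots b_r)=F(a_1\cdots a_r)$.

The product $\gA(u)*\gA(v)$ equals $\gA(u\shuffle v)$ plus terms of smaller depth. In these, one or more pairs of letters $(X,Y)$ of $u$ and $(X',Y')$ of $v$ are merged to the first of the formal combinations
\begin{equation}\label{eq:merge}
\frac{(X,Y+Y')-(X',Y+Y')}{X-X'},\qquad\frac{(X+X',Y)-(X+X',Y')}{Y-Y'}.
\end{equation}
The series $\sigma\widetilde\gA(b_1\cdots b_r)$ is $\gA$ evaluated at $b_r\cdots b_1$ with the two entries of each letter interchanged. Hence $\widetilde\gA(u)\os\widetilde\gA(v)$ has the same description in terms of $\widetilde\gA$ and the second combination in \eqref{eq:merge}. The product $*$ is graded by the lower weight, and $\os$ is graded by the sum of lower weight and depth.

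Both products are graded by the weight, and $\sigma$ preserves it. So the homogeneous components of a $(*,\os)$-derivation are $(*,\os)$-derivations, and those of an element of $\fD$ lie in $\fD$.

\subsection{Relations in depth one}
Take variables $X_0,X_1,X_2$ and $Y_0,Y_1,Y_2$ with $Y_0+Y_1+Y_2=0$. Put $X_{ij}=X_i-X_j$ and $L_{ij}=(X_{ij},Y_i)$. The group $\Gamma=S_3\times\{\pm1\}$ acts by permuting the indices and by changing the sign of all these variables. We write $\SG$ for the sum of the twelve images of an expression, and $\Sc$ for the sum over the three cyclic permutations. The first relation below is a version of the Fay identity (cf.\ \cite{BKuM}), and the second is Newton's identity for each of the two products.

\begin{proposition}\label{prop:rel}
With $E(t)=\sum_{n\geq0}(-t)^nz_1^n$, where $z_1^n$ is the word of $n$ letters $z_1$, we have
\begin{gather}
\SG\Bigl(e(L_{10})*e(L_{20})-e(L_{10})\os e(-L_{20})-2\Bigl(\frac1{X_{20}}+\frac1{Y_2}\Bigr)e(L_{10})\Bigr)=0,\label{eq:fay}\\
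E(t)=\exp_*\Bigl(-\int_0^te(X,0)\,dX\Bigr)=\exp_\os\Bigl(-\int_0^te(0,Y)\,dY\Bigr).\label{eq:newton}
\end{gather}
\end{proposition}
\begin{proof}
By \eqref{eq:merge},
\begin{align*}
e(L_{10})*e(L_{20})&=\gA(L_{10}L_{20})+\gA(L_{20}L_{10})+\frac{e(-L_{01})-e(-L_{02})}{X_{12}},\\
e(L_{12})\os e(-L_{02})&=\gA(L_{10}L_{20})+\gA\bigl((-L_{01})(-L_{21})\bigr)-\frac{e(L_{10})-e(-L_{01})}{Y_2}.
\end{align*}
Apply $\SG$ to both lines and subtract. The terms of depth two cancel, and \eqref{eq:fay} remains. The first equality in \eqref{eq:newton} is the standard formula $E(t)=\exp_*(-\sum_k z_kt^k/k)$, see \cite{HI}. The second follows on applying $\sigma$, which fixes $z_1^n$ and sends $e(X,0)$ to $e(0,X)$.
\end{proof}

If $\Theta$ is a $(*,\os)$-derivation, it follows that $T=\Theta e$ satisfies
\begin{gather}
\SG\Bigl(T(L_{10})*e(L_{20})-T(L_{10})\os e(-L_{20})-\Bigl(\frac1{X_{20}}+\frac1{Y_2}\Bigr)T(L_{10})\Bigr)=0,\label{eq:linfay}\\
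E(t)*\int_0^tT(X,0)\,dX=E(t)\os\int_0^tT(0,Y)\,dY.\label{eq:linnewton}
\end{gather}

\subsection{Products modulo higher depth}
For $s\geq1$ the words of depth at least $s$ span an ideal $V_{\geq s}$ for both products. We identify $V_{\geq s}/V_{\geq s+1}$ with the space of polynomials in $x_1^{-1},y_1^{-1},\dots,x_s^{-1},y_s^{-1}$ that are divisible by each of these variables, by means of
\[
\gA_s\longmapsto\prod_{i=1}^s\frac1{(x_i-X_i)(y_i-Z_i)}.
\]
A word of lower weight $\ell$ has total degree $\ell+s$ in the $y_i^{-1}$. For $s=1$ we drop the index, so that $\ai kd$ becomes $d!\,x^{-k}y^{-d-1}$ and $\sigma$ interchanges $x$ and $y$.

\begin{lemma}\label{lem:module}
For $w\in V_{\geq s}/V_{\geq s+1}$ we have
\begin{align*}
e(X,Y)*w&=\sum_{i=1}^s\frac{w(x_1,\dots,x_s;\,y_1,\dots,y_{i-1},y_i-Y,\dots,y_s-Y)}{x_i-X},\\
e(X,Y)\os w&=\sum_{i=1}^s\frac{w(x_1-X,\dots,x_i-X,x_{i+1},\dots,x_s;\,y_1,\dots,y_s)}{y_i-Y}.
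\end{align*}
Moreover, $E(t)*w=\prod_i(1-t/x_i)\,w$ and $E(t)\os w=\prod_i(1-t/y_i)\,w$.
\end{lemma}
\begin{proof}
Take $w=\gA_s$. Only the terms in which $(X,Y)$ merges with one of the $s$ letters survive, and \eqref{eq:merge} gives the first two formulas. The others follow from \eqref{eq:newton}.
\end{proof}

\section{Derivations of negative weight}\label{sec:existence}

In this section $B$ is a linear form of weight $k\geq1$ such that $B_1$ is even and $B(u*v)=B(u\os v)=0$ for all non-empty words $u,v$. Every element of $\fB_k$ is of this kind.

\subsection{An explicit formula}
The following definition is that of \cite[Section~3.3]{BB}, where $-B'$ is called $\lambda(B)$ and $F\omega_B$ is called $\operatorname{preuri}(F,B)$.

\begin{definition}\label{def:omegaB}
Define a bimould $B'$ by $B'_0=0$ and
\begin{equation}\label{eq:Bprime}
\begin{split}
B'(a_1\cdots a_r)=B(a_1\cdots a_r)&+\frac{B(a_1\cdots a_{r-1}|X_r)-B(a_1\cdots a_{r-1})}{X_r}\\
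&-\frac{B'(a_2\cdots a_r|X_1)-B'(a_2\cdots a_r)}{X_1}.
\end{split}
\end{equation}
The linear map $\omega_B:V\to V$ is given by
\[
\omega_B\gA(a_1\cdots a_r)=\sum_{1\leq i\leq j\leq r}B(a_i\cdots a_j|X_{j+1})\,\gA^+_{ij}-\sum_{2\leq i\leq j\leq r}B'(a_i\cdots a_j|X_{i-1})\,\gA^-_{ij},
\]
where $X_{r+1}=0$. Here $\gA^+_{ij}$ and $\gA^-_{ij}$ arise from $\gA(a_1\cdots a_r)$ by deleting $a_i,\dots,a_j$ and adding $Y_i+\dots+Y_j$ to $Y_{j+1}$ and to $Y_{i-1}$ respectively. In $\gA^+_{ir}$ we only delete.
\end{definition}

The map $\omega_B$ has weight $-k$ and constant term $B$, and $\omega_Be=B_1$.

\begin{proposition}\label{prop:exist}
The map $\omega_B$ is a $(*,\os)$-derivation. If $B\sigma=B$, then $\omega_B\in\fD$.
\end{proposition}

\subsection{A path algebra}
To prove this we place the duals of both products in one algebra. Consider the quiver with vertices $1,2$, a loop $y$ at $1$, a loop $x$ at $2$, and arrows $q:1\to2$ and $p:2\to1$. Let $\mathcal P$ be its path algebra, with paths read from left to right. The closed paths at $1$ and at $2$ span the free algebras
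\[
\cH=\Q\langle y,v_1,v_2,\dots\rangle,\qquad\tH=\Q\langle x,\tilde v_1,\tilde v_2,\dots\rangle,
\]
where $v_l=qx^{l-1}p$ and $\tilde v_l=py^{l-1}q$ are given depth one. We make them Hopf algebras, with coproduct $\Delta$, by declaring $x,y$ primitive and
\[
v(t)=1+q(t-x)^{-1}p=1+\sum_{l\geq1}v_lt^{-l},\qquad\tilde v(t)=1+p(t-y)^{-1}q
\]
group-like. This pair of series is modelled on Harnad's duality \cite{Ha}. The anti-automorphism $\rho$ of $\mathcal P$ which fixes $p,q$ and interchanges $x$ and $y$ interchanges the two Hopf algebras. For a Laurent series in $t^{-1}$ we write $(\cdot)_+$ for the polynomial part, $(\cdot)_-$ for the rest, and $\Res$ for the coefficient of $t^{-1}$.

We encode a path $y^{m_0}qx^{l_1}py^{m_1}\cdots$ by the monomial $Z_0^{m_0}X_1^{l_1}Z_1^{m_1}\cdots$. For a path starting at $2$ the initial power of $x$ is recorded by $X_0$. Put $a_i=(X_i,Z_i-Z_{i-1})$. To a homogeneous linear form $F$ on $V$ we attach the combination $F^\sharp$ of paths from $1$ to $2$ encoded by the polynomials $F(a_1\cdots a_r|X_{r+1})$. Then $\rho(F^\sharp)=(F\sigma)^\sharp$. Define $F_\cH\in\cH$ and $F_{\tH}\in\tH$ by
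\[
F^\sharp\equiv F_\cH\,q\bmod\mathcal Px,\qquad F^\sharp\equiv q\,F_{\tH}\bmod y\mathcal P.
\]
The injective map $F\mapsto F_\cH$ turns concatenation of bimoulds into the product of $\cH$. It sends the form dual to $\ai ld$ to the coefficient of $t^{-l}u^d$ in the group-like series $\exp(-uy)\,v(t)\exp(uy)$. Hence it turns the coproduct dual to $*$ into $\Delta$. Applying $\rho$, we see that $F\mapsto F_{\tH}$ does the same for $\os$.

Let $\beta=B^\sharp$, and let $\alpha$ be the combination of paths from $2$ to $1$ encoded by the $B'(a_1\cdots a_r|X_0)$. There are unique expansions
\[
\beta=\sum_l\beta_l\,qx^l=\sum_ly^lq\,\tilde\beta_l,\qquad\alpha=\sum_lx^lp\,\alpha_l=\sum_l\tilde\alpha_l\,py^l
\]
with $\alpha_l,\beta_l\in\cH$ and $\tilde\alpha_l,\tilde\beta_l\in\tH$. Put $\beta(t)=\sum_l\beta_lt^l$, and similarly for the other three. A translation of $x$ shifts the argument of $v$, so it respects $\Delta$ on $\cH$. Since $\beta(t)$ is the image of the primitive element $B_\cH$ under $x\mapsto x-t$, it is primitive. For the same reason $\tilde\beta(t)$ is primitive. The recursion \eqref{eq:Bprime}, with all $X_i$ replaced by $X_i-t$, says that
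\begin{equation}\label{eq:lax}
\bigl(\beta(t)v(t)-v(t)\alpha(t)\bigr)_+=0,\qquad\text{i.e.,}\qquad\alpha(t)=\bigl(v(t)^{-1}\beta(t)v(t)\bigr)_+ .
\end{equation}
Thus $\alpha(t)$ is primitive too.

The mirror image of \eqref{eq:lax} is a form of \'Ecalle's senary relation. Proofs of that relation in other settings are in \cite{EF,Kaw}; see also \cite{Ren} for an approach through antipodes.

\begin{lemma}\label{lem:senary}
The polynomial $R(t)=\sum_lR_lt^l=\bigl(\tilde v(t)\tilde\beta(t)-\tilde\alpha(t)\tilde v(t)\bigr)_+$ is zero.
\end{lemma}
\begin{proof}
Put $x'=x-pq$, a primitive element of $\tH$. From $(t-x')(t-x)^{-1}p=p\,v(t)$ we get
\begin{equation}\label{eq:resolvent}
(t-x)^{-1}p\,v(t)^{-1}=(t-x')^{-1}p,\qquad v(t)^{-1}=1-q(t-x')^{-1}p.
\end{equation}
Let $S$ be the anti-automorphism of $\mathcal P$ with $S(x)=x'$, $S(y)=-y$, $S(p)=q$ and $S(q)=-p$. By \eqref{eq:resolvent} it restricts to the antipode of $\cH$. On $\tH$ it sends $\tilde v(t)$ to $\tilde v(-t)$, so it preserves primitive elements there as well. The two expansions of $\beta$ therefore give
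\[
\theta\coloneqq S(\beta)=\sum_lx'^{\,l}p\,\beta_l=\sum_l\tilde\theta_l\,py^l
\]
with primitive $\tilde\theta_l\in\tH$. By \eqref{eq:lax} and \eqref{eq:resolvent},
\[
\alpha=\Res\,(t-x')^{-1}p\,\beta(t)v(t)=\theta+\gamma p,\qquad\text{where }\gamma=\sum_{i,j\geq0}x'^{\,i}p\,\beta_{i+j+1}\,qx^j\in\tH.
\]
Put $\Phi(t)=\tilde v(t)\tilde\beta(t)-\tilde\theta(t)\tilde v(t)$. Then
\[
\Phi_+=R+\gamma,\qquad\Delta\Phi=\tilde v\otimes\Phi+\Phi\otimes\tilde v,\qquad\gamma x-x'\gamma=p\beta-\theta q=\Res\Phi,
\]
where the last identity comes from a telescoping sum. Apply $\Delta$ to it. With $\Omega=\Delta\gamma-\gamma\otimes1-1\otimes\gamma$ the result is
\begin{equation}\label{eq:Omega}
\Omega\,\Delta(x)-\Delta(x')\,\Omega=\sum_l\bigl(\tilde v_{l+1}\otimes R_l+R_l\otimes\tilde v_{l+1}\bigr).
\end{equation}

Suppose that $R\neq0$, and let $n$ be the smallest depth occurring in $R$. There is no part of depth zero, and the part of depth one is encoded by
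\[
B_1(X_0-X_1,Z_0-t)-B_1(X_1-X_0,t-Z_0)=0.
\]
So $n\geq2$. In positive total depth the commutator with $\Delta(x)$ is encoded by multiplication with a non-zero linear form, and is therefore injective. Since $\Omega$ has no part of depth zero, \eqref{eq:Omega} shows inductively that $\Omega$ vanishes in total depth at most $n$.

Now compare the parts of depth $(1,n)$ in \eqref{eq:Omega}, using primed variables for the first tensor factor. The left-hand side is divisible by $X_1'-X_0'+X_n-X_0$. The right-hand side is non-zero and does not involve $X_0'$ or $X_1'$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:exist}]
Let $\partial$ be the derivation of $\mathcal P$ which kills the vertices, $x$ and $y$, and has $\partial q=\beta$ and $\partial p=-\alpha$. Replacing one arrow $q$, or one arrow $p$, in $F^\sharp$ gives the first, or the second, sum in Definition~\ref{def:omegaB}. So $\partial F^\sharp=(F\omega_B)^\sharp$, and hence
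\begin{equation}\label{eq:dual}
(F\omega_B)_\cH=\partial F_\cH+F_\cH B_\cH,\qquad(F\omega_B)_{\tH}=\partial F_{\tH}+B_{\tH}F_{\tH}.
\end{equation}
By \eqref{eq:lax} and Lemma~\ref{lem:senary},
\begin{align*}
\partial v(t)&=\bigl(\beta(t)v(t)-v(t)\alpha(t)\bigr)_-=\beta(t)v(t)-v(t)\alpha(t),\\
\partial\tilde v(t)&=\bigl(\tilde v(t)\tilde\beta(t)-\tilde\alpha(t)\tilde v(t)\bigr)_-=\tilde v(t)\tilde\beta(t)-\tilde\alpha(t)\tilde v(t),
\end{align*}
and $\tilde\alpha(t)=(\tilde v(t)\tilde\beta(t)\tilde v(t)^{-1})_+$ is primitive. Thus $\partial$ is a coderivation of $\cH$ and of $\tH$. So is multiplication by a primitive element. By \eqref{eq:dual}, $\omega_B$ is a derivation for both products.

If $B\sigma=B$, then $\rho(\beta)=\beta$, and the formulas for $\alpha(t)$ and $\tilde\alpha(t)$ give $\rho(\alpha)=\alpha$. Hence $\partial$ commutes with $\rho$, and $\omega_B$ commutes with $\sigma$.
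\end{proof}

\section{Derivations without constant term}\label{sec:rigid}

\subsection{Bialternal series}
A power series $M(a_1\cdots a_n)$ with coefficients in a $\Q$-vector space is \emph{alternal} if $M(u\shuffle v)=0$ for non-empty $u,v$. It is \emph{bialternal} if $M$ and $\widetilde M$ are both alternal. Part (i) of the next lemma is due to \'Ecalle (see \cite[Lemma~2.5.5]{Sc}). Part (ii) is what we need in addition.

\begin{lemma}\label{lem:cyclic}
\begin{enumerate}[{\upshape(i)}]
\item If $n\geq2$ and $M(a_1\cdots a_n)$ is bialternal, then $M$ is even, and for $Y_0+\dots+Y_n=0$ we have $M(a_1\cdots a_n|X_0)=M(a_2\cdots a_na_0|X_1)$.
\item Let $n\geq3$, and let $C(a_1\cdots a_{n-1};a)$ be bialternal in $a_1,\dots,a_{n-1}$ and even in $a$. Suppose that an even alternal series $M(a_1\cdots a_n)$ satisfies $\widetilde M(u\shuffle b)=\widetilde C(u;b)$ for single letters $b$, and $\widetilde M(u\shuffle v)=0$ if $u$ and $v$ both have length at least two. Then $C=0$.
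\end{enumerate}
\end{lemma}
\begin{proof}
Let $I=\{0,\dots,n\}$ and impose $\sum_{i\in I}Y_i=0$. We use the cyclic structure of the Lie operad. Let $\mathcal L(I)$ be the span, with power series as coefficients, of the combinations of cyclic words $(i\,P)$, where $i\in I$ is fixed and $P$ is a multilinear Lie monomial in the other elements of $I$. Since $([P,P']P'')=(P[P',P''])$, this space does not depend on $i$. A multilinear Lie polynomial is determined by its coefficients at the words with a given first letter. So for any $i\neq j$ an element of $\mathcal L(I)$ is determined by its coefficients at the cyclic words $(i\,j\cdots)$. By Ree's theorem (see \cite{Reu}), the alternality of $M$ means that
\[
M_i\coloneqq\sum M(a_{i_1}\cdots a_{i_n}|X_i)\,(i\,i_1\cdots i_n)\in\mathcal L(I),
\]
where the sum runs over the orderings of $I\setminus\{i\}$. We write $M_i(c)$ for the coefficient at a cyclic word $c$.

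In (i) we put $C=0$, and we may assume that $M$ has parity $\epsilon=\pm1$. In (ii) we put $\epsilon=1$. Let $b_l=(X_l-X_{l+1},Z_l)$, now with $X_{n+1}=X_0$. Then $\widetilde M(b_1\cdots b_n)=M(a_1\cdots a_n|X_0)$ and $\widetilde M(b_n\cdots b_1)=\epsilon M(a_0a_n\cdots a_2|X_1)$. Reversing the word multiplies an alternal series of depth $m$ by $(-1)^{m-1}$. Applying $\widetilde M$ to the antipode identity
\[
\sum_{l=0}^n(-1)^{n-l}\,b_1\cdots b_l\shuffle b_n\cdots b_{l+1}=0
\]
therefore gives, for $c=(0\,1\cdots n)$,
\begin{equation}\label{eq:antipode}
M_0(c)-\epsilon M_1(c)=\widetilde C(b_1\cdots b_{n-1};b_n)+\widetilde C(b_2\cdots b_n;b_1).
\end{equation}
The same holds after any permutation of $I$. In case (i) we get $M_i=\epsilon M_j$ for all $i\neq j$. As $|I|\geq3$, this forces $M=0$ if $\epsilon=-1$. If $\epsilon=1$, it is the asserted cyclic invariance.

In case (ii), define for $i\neq j$
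\[
C_{ij}=\sum C\bigl(a_{i_1}\cdots a_{i_{n-1}}|X_j\,;(X_i-X_j,Y_i)\bigr)\,(j\,i_1\cdots i_{n-1})\in\mathcal L(I\setminus\{i\}).
\]
Let $\widehat C_{ij}\in\mathcal L(I)$ arise from $C_{ij}$ by substituting $ji-ij$ for $j$, and put $M_i'=M_i-\sum_{j\neq i}\widehat C_{ij}$. The right-hand side of \eqref{eq:antipode} equals $C_{0n}(1\cdots n)+C_{12}(0\,2\cdots n)$. Here we used that $C$ is even in its last argument for the first term, and part (i) for the second. On the other hand,
\begin{align*}
\textstyle\sum_j\widehat C_{0j}(c)&=C_{0n}(1\cdots n)-C_{01}(1\cdots n),\\
\textstyle\sum_j\widehat C_{1j}(c)&=C_{10}(0\,2\cdots n)-C_{12}(0\,2\cdots n).
\end{align*}
Hence the two sides of
\[
M_i'-M_j'=\widehat C_{ji}-\widehat C_{ij}
\]
have the same coefficient $f_{ij}(u)\coloneqq C_{ji}(i\,u)+C_{ij}(j\,u)$ at each cyclic word $(i\,j\,u)$, and so they are equal. In particular, $M_i'(c)=M_j'(c)$ for every cyclic word $c$ in which $i$ and $j$ are not neighbours.

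If $n\geq4$, the complement of a cycle on $n+1$ vertices is connected. Then all $M_i'$ coincide, and $f_{01}=0$. If $n=3$, the cyclic words $(0123)$ and $(0132)$ give $f_{01}(23)=f_{23}(01)=f_{32}(01)=f_{01}(32)$. Since $f_{01}(32)=-f_{01}(23)$ by alternality, again $f_{01}=0$. For $X_0=0$ this reads
\[
C\bigl(a_2\cdots a_n;(X_1,Y_1)\bigr)=-\,C\bigl(a_2\cdots a_n|X_1\,;(X_1,Y_1+\dots+Y_n)\bigr).
\]
The substitution on the right is linear and unipotent, so it does not have the eigenvalue $-1$ on polynomials of any degree. Thus $C=0$.
\end{proof}

\subsection{Reduction to depth one}

\begin{proposition}\label{prop:reduction}
Let $r\geq2$, and let $h:V\to V$ be a linear map which vanishes on all words of depth less than $r$. Suppose that $h$ satisfies the Leibniz rule for $*$ and for $\os$ on all pairs of words of total depth at most $r+1$. Then $h$ maps the words of depth $r$ into $\Q$.
\end{proposition}
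\begin{proof}
The series $T=h\gA_r$ is bialternal, so it is even by Lemma~\ref{lem:cyclic}(i). Put $n=r+1$, let $M$ and $e^+$ be the even parts of $h\gA_n$ and $e$, and set
\[
C(u;a)=T(u)*e^+(a),\qquad C'(u;a)=T(u)\os e^+(a).
\]
Apply $h$ to the product formulas of total depth $n$. The terms with one merged pair give divided differences of $T$, which are odd. Those with more merged pairs give zero. Taking even parts, we find
\[
M(u\shuffle a)=C(u;a),\qquad\widetilde M(u\shuffle b)=\widetilde{C'}(u;b)
\]
for single letters $a,b$, while $M$ and $\widetilde M$ vanish on shuffles of two words of length at least two.

We compare $M$ with the even series
\begin{multline*}
P(a_1\cdots a_n)=C(a_2\cdots a_n;a_1)\\+C\bigl(a_1\cdots a_{n-1}|X_n\,;(X_n,Z_n)\bigr)-C\bigl(a_2\cdots a_n|X_1\,;(X_1,Z_n)\bigr).
\end{multline*}
The second line is alternal, since under Ree's theorem it corresponds to a sum of brackets of a Lie polynomial with a letter. The first term gives $C(u;a)$ on $u\shuffle a$, and zero on shuffles of two longer words. So $M-P$ is alternal. Applying Lemma~\ref{lem:cyclic}(i) to the last term, we can also write
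\begin{multline*}
\widetilde P(b_1\cdots b_n)=\widetilde C(b_1\cdots b_{n-1};b_n)\\+\widetilde C\bigl(b_2\cdots b_n\|Z_1\,;(X_1,Z_1)\bigr)-\widetilde C\bigl(b_1\cdots b_{n-1}\|Z_n\,;(X_1,Z_n)\bigr),
\end{multline*}
where $\|t$ subtracts $t$ from all second entries. Since $X_1$ is the sum of the first entries of the $b_i$, the same argument applies. It shows that $\widetilde P(u\shuffle b)=\widetilde C(u;b)$ and that $\widetilde P$ vanishes on shuffles of two longer words.

Now Lemma~\ref{lem:cyclic}(ii), applied to $M-P$ and $C'-C$, gives $C=C'$. Setting $a=0$, we get $w*z_1=w\os z_1$ for each coefficient $w$ of $T$, and the same holds for $w-\eps(w)$. By Lemma~\ref{lem:module} the map $w\mapsto w*z_1-w\os z_1$ acts on $V_{\geq s}/V_{\geq s+1}$ as multiplication by $\sum_i(x_i^{-1}-y_i^{-1})$. It is therefore injective on $V_{\geq1}$, and $w=\eps(w)$.
\end{proof}

\subsection{A functional equation}
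The depths of the coefficients of $\Theta e$ need not be bounded a priori. We will therefore look at its terms of smallest depth and, among these, of smallest lower weight. They satisfy the following scalar equations.

Let $s\geq1$ and $K=\Q(x_1,\dots,x_s)$, and put
\[
f(X)=\sum_{i=1}^s\frac1{x_i-X}-\frac1X,\qquad f^+(X)=\frac{f(X)+f(-X)}2=\sum_{i=1}^s\frac{x_i}{x_i^2-X^2}.
\]
For $\tau=\sum_d\tau_d(X)Y^d\in K[[X,Y]]$ define
\[
\Lambda\tau=\SG\Bigl(f(X_{20})-\frac1{Y_2}\Bigr)\tau(X_{10},Y_1).
\]
We consider the system
\begin{equation}\label{eq:system}
\Lambda\tau=0,\qquad\prod_{i=1}^s\Bigl(1-\frac t{x_i}\Bigr)\int_0^t\tau(X,0)\,dX=\int_0^t\tau(0,Y)\,dY.
\end{equation}
The part of $\Lambda\tau$ of degree $d\geq0$ in the $Y_i$ is
\begin{equation}\label{eq:Lambdad}
\Lambda_d\tau=\SG f(X_{20})\,\tau_d(X_{10})\,Y_1^d+\Sc Q_{d+1}(X_{12})\,H_0,
\end{equation}
where
\[
Q_d(X)=\tau_d(X)-(-1)^d\tau_d(-X),\qquad H_0=\frac{Y_1^{d+1}-(-Y_2)^{d+1}}{Y_1+Y_2}.
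\]
We denote the cyclic images of $H_0$ by $H_1,H_2$. For even $d$ the sum $H_0+H_1+H_2$ is non-zero, since its value at $(Y_0,Y_1,Y_2)=(0,1,-1)$ is $d+3$.

\begin{lemma}\label{lem:poly}
If $\Lambda_d\tau=0$ for all $d\geq5$, then $\tau$ is a polynomial in $Y$.
\end{lemma}
\begin{proof}
For $d\geq5$ the six forms $Y_i^d,H_i$ are linearly independent. Indeed, multiplying a relation $\sum_i(\lambda_iY_i^d+\mu_iH_i)=0$ by $Y_0Y_1Y_2$ gives $\sum_iY_i^{d+1}q_i=0$, where
\[
q_0=\lambda_0Y_1Y_2-\mu_2Y_0Y_1-(-1)^d\mu_1Y_0Y_2
\]
and $q_1,q_2$ are obtained cyclically. The form $Y_1^{d+1}q_1+Y_2^{d+1}q_2$ has at most six monomials in $Y_1,Y_2$ and is divisible by $(Y_1+Y_2)^6$. By a Vandermonde determinant it is zero. Hence $q_0=0$, likewise $q_1=q_2=0$, and all $\lambda_i,\mu_i$ vanish.

By \eqref{eq:Lambdad} it follows that $Q_d=0$ for $d\geq6$. For these $d$ the coefficient of $Y_1^d$ in \eqref{eq:Lambdad} is $2f^+(X_{20})(\tau_d(X_{10})+\tau_d(X_{12}))$. It has to vanish, so $\tau_d=0$.
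\end{proof}

For $s=1$ we have
\begin{equation}\label{eq:solution}
\Lambda\bigl((x-X)^{-2}\bigr)=0.
\end{equation}
To see this, take the coefficient of $y^{-1}$ in the depth one part of \eqref{eq:fay}, and differentiate with respect to $x$.

\begin{lemma}\label{lem:scalar}
Let $\tau$ satisfy \eqref{eq:system}.
\begin{enumerate}[{\upshape(i)}]
\item If $s\geq2$ and $\partial_X\partial_Y\tau=0$, then $\tau=0$.
\item If $s=1$ and $\partial_X\partial_Y\tau=\gamma\,(x-X)^{-2}$ with $\gamma\in K$, then for some $c\in K$
\begin{equation}\label{eq:tau}
\tau=\frac c{(x-X)^2}+\gamma\Bigl(\frac Y{x-X}-\frac12\Bigr).
\end{equation}
\end{enumerate}
\end{lemma}
\begin{proof}
Put $\gamma=0$ in case (i). Then $\tau_1=\gamma/(x_1-X)+\kappa$ with $\kappa\in K$, and $\tau_d\in K$ for $d\geq2$. For even $d\geq2$ we have
\[
0=\Lambda_d\tau=4\tau_d\Sc f^+(X_{12})Y_0^d+2\tau_{d+1}(H_0+H_1+H_2).
\]
The poles of $f^+$ force $\tau_d=0$, and then $\tau_{d+1}=0$. So $\tau(0,Y)$ has degree at most one. The second equation in \eqref{eq:system} now gives
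\[
\tau_0=\sum_{i=1}^s\frac{c_i}{(x_i-X)^2}+\kappa'\qquad(c_i,\kappa'\in K),
\]
with $\kappa'=0$ if $s\geq2$. It remains to use
\[
0=\Lambda_0\tau=\SG f(X_{20})\,\tau_0(X_{10})+2\gamma\Sc f^+(X_{12})+6\kappa .
\]
The double pole along $X_{10}=x_i$ has the coefficient $c_i\bigl(f(X_{20})+f(x_i-X_{20})\bigr)$. If $s\geq2$, the second factor has a pole at $X_{20}=x_l$ for $l\neq i$. So all $c_i$ vanish, and then $\kappa=0$. If $s=1$, then by \eqref{eq:solution} the equation becomes $(4\kappa'+2\gamma)\Sc f^+(X_{12})+6\kappa=0$. Thus $\kappa'=-\gamma/2$ and $\kappa=0$.
\end{proof}

\subsection{Derivations in depth one}

\begin{proposition}\label{prop:depthone}
Let $\Theta$ be a $(*,\os)$-derivation of weight $k\in\mathbb Z$ such that $T=\Theta e$ is non-zero and $\eps T=0$. Then the depth one part of $\Theta z_1$ is non-zero and has degree at most two in $x^{-1}$.
\end{proposition}
\begin{proof}
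\emph{The leading term.} Let $s\geq1$ be the smallest depth occurring in $T$, and view $T$ in $V_{\geq s}/V_{\geq s+1}$. Let $j$ be the smallest total degree in the $y_i^{-1}$ which occurs, and let $\tau\neq0$ be the coefficient of one monomial in the $y_i^{-1}$ of this degree. By Lemma~\ref{lem:module}, the coefficients of this monomial in \eqref{eq:linfay} and \eqref{eq:linnewton} are the equations \eqref{eq:system}.

We have $[\Theta,D]e=\partial_X\partial_YT-DT$, and $D$ preserves the depth and raises the lower weight. So the coefficient of the same monomial for $[\Theta,D]$ is $\partial_X\partial_Y\tau$, and there are no terms of smaller depth or degree. Hence all $(\partial_X\partial_Y)^m\tau$ satisfy \eqref{eq:system}. By Lemma~\ref{lem:poly} there is a largest $m$ for which this series is non-zero. Lemma~\ref{lem:scalar} shows that $s=1$ and that $(\partial_X\partial_Y)^m\tau$ is a multiple of $(x-X)^{-2}$.

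We will show that $m=0$. Since taking the commutator with $D$ lowers a positive $m$ by one, we may assume that $m\leq1$. Then $\tau$ has the form \eqref{eq:tau}. The depth one part of $T$ is homogeneous of degree $-k-2$ in $X,Y,x,y$. So with $\nu=j-k$ we have
\[
c=c_0x^\nu,\qquad\gamma=\gamma_0x^{\nu-2}\qquad(c_0,\gamma_0\in\Q).
\]

\emph{The next term.} We claim that
\begin{equation}\label{eq:claim}
c_0\neq0\quad\Longrightarrow\quad\nu\in\{0,1\}.
\end{equation}
Write the depth one part of $T$ as $y^{-j}\tau+y^{-j-1}\psi+\cdots$. By Lemma~\ref{lem:module}, the coefficient of $y^{-j-1}$ in \eqref{eq:linfay} is the equation
\begin{equation}\label{eq:next}
\Lambda\psi=\SG\Bigl(\tau(X_{10},Y_1)\big|_{x\mapsto x+X_{20}}-\frac{jY_2}{x-X_{20}}\,\tau(X_{10},Y_1)\Bigr).
\end{equation}
The right-hand side has degree at most two in the $Y_i$, so $\psi$ is a polynomial in $Y$ by Lemma~\ref{lem:poly}. The coefficient of $y^{-j-1}$ in \eqref{eq:linnewton} then shows that
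\[
\Bigl(1-\frac tx\Bigr)\int_0^t\psi(X,0)\,dX=\int_0^t\psi(0,Y)\,dY-t\int_0^t\tau(0,Y)\,dY
\]
is a polynomial in $t$. Thus $\psi(X,0)=c'(x-X)^{-2}+\pi(X)$ with $c'\in K$ and $\pi\in K[X]$. By \eqref{eq:Lambdad} and \eqref{eq:solution}, the part of \eqref{eq:next} of degree zero in the $Y_i$ is
\begin{equation}\label{eq:poles}
\SG f(X_{20})\,\pi(X_{10})+\Sc Q(X_{12})=c_0\SG\frac{(x+X_{20})^\nu}{(x+X_{21})^2},
\end{equation}
with the even power series
\[
Q(X)=\psi_1(X)+\psi_1(-X)+\gamma_0(x+X)^{\nu-2}+\gamma_0(x-X)^{\nu-2}.
\]
Setting $X_1=X_2$ shows that $Q$ is rational, so \eqref{eq:poles} is an identity of rational functions.

Use the coordinates $\xi=x+X_{20}$ and $\eta=x+X_{21}$, and expand along $\eta=0$. On the left, a pole of order at least two can only come from $Q(X_{12})=Q(x-\eta)$, so its leading coefficient does not depend on $\xi$. On the right, the terms which can be singular along $\eta=0$ are
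\[
c_0\bigl(\xi^\nu+\xi'^{\,\nu}\bigr)\eta^{-2}+c_0\bigl(\xi^{-2}+\xi'^{\,-2}\bigr)\eta^\nu,\qquad\text{where }\xi'=x+X_{01}=x+\eta-\xi.
\]
If $c_0\neq0$, this is a pole of order at least two. Its leading coefficient is a non-zero multiple of $\xi^\mu+(x-\xi)^\mu$ with $\mu=\max(\nu,-2)$. This is independent of $\xi$ only for $\mu\in\{0,1\}$, which proves \eqref{eq:claim}.

\emph{Conclusion.} Suppose that $\gamma_0\neq0$. The leading term for $[\Theta,D]$ is $\gamma_0x^{\nu-2}(x-X)^{-2}$, so \eqref{eq:claim} applied to $[\Theta,D]$ gives $\nu\in\{2,3\}$. Applied to $\Theta$ it then gives $c_0=0$. Hence $\tau(0,0)=-\gamma_0x^{\nu-2}/2$. This is impossible, because $\tau(0,0)\in x^{-1}\Q[x^{-1}]$.

So $m=0$ and $\tau=c_0x^\nu(x-X)^{-2}$, with $c_0\neq0$ and $\nu\in\{0,1\}$. The depth one part of $\Theta z_1=T(0,0)$ is $c_0x^{\nu-2}y^{-j}$ plus terms of higher degree in $y^{-1}$. By homogeneity these have lower degree in $x^{-1}$.
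\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rigid}]
We may assume that the derivation $\Theta$ is non-zero and homogeneous of weight $k$. If $\Theta e=0$, then Proposition~\ref{prop:reduction} and induction on the depth give $\Theta=0$. So $\Theta e\neq0$, and Proposition~\ref{prop:depthone} applies to $\Theta$ and to $\sigma\Theta\sigma$. Thus the depth one part $\vartheta$ of $\Theta z_1$ is non-zero and has degree at most two in each of $x^{-1}$ and $y^{-1}$. It is divisible by $(xy)^{-1}$ and has total degree $k+2$ in these variables. Hence $k\in\{0,1,2\}$.

For $k=0$ and $k=2$, the polynomial $\vartheta$ is a multiple of $Wz_1=(xy)^{-1}$ and of $Dz_1=(xy)^{-2}$ respectively. Subtracting a multiple of $W$ or $D$ from $\Theta$ makes $\vartheta$ zero. By what we have just shown, the difference is then zero.

Finally let $k=1$. The derivation $[D,\Theta]$ has weight $3$ and no constant term, so it vanishes. The only word of weight one is $z_1$, so $[\delta,\Theta]-\lambda\omega$ has no constant term for some $\lambda\in\Q$. Having weight $-1$, it vanishes too. Therefore
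\[
\Theta=[W,\Theta]=[[\delta,D],\Theta]=-\lambda[D,\omega].
\]
But $[D,\omega]z_1=D(1)-\omega\ai21=0$, which contradicts $\vartheta\neq0$.
\end{proof}

\section{The Lie algebra of \texorpdfstring{$\sigma$}{sigma}-equivariant derivations}\label{sec:lie}

It remains to find the possible constant terms. We use the following facts from \cite[Section~5]{BI}. The elements $G_2,G_4,G_6$ are algebraically independent, $G_k\in\fqmf$ for all even $k$, and
\[
DG_2=5G_4-2G_2^2,\qquad DG_4=14G_6-8G_2G_4,\qquad DG_6=\tfrac{120}7G_4^2-12G_2G_6.
\]
It follows that the class of every letter $\ai ld$ of even weight lies in $\fqmf$. Indeed, by the swap we may assume that $l>d$, and then this class is a multiple of $D^dG_{l-d}$.

\begin{lemma}\label{lem:parity}
Let $\Theta\in\fD$ have weight $-k<0$. If $k=2$, then $\Theta\in\Q\delta$. Otherwise $\eps\Theta\in\fB_k$. Moreover, $\fB_2=0$.
\end{lemma}
\begin{proof}
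The form $B=\eps\Theta$ is swap invariant and vanishes on products of non-empty words, so it factors through $\fmes$. If $k$ is odd, then $B_1$ has even degree $k-1$, and $B\in\fB_k$.

The weight two part of $V$ is spanned by $z_2$, $\sigma z_2$ and $z_1*z_1$. Hence $\fB_2=0$, and for $k=2$ the form $B$ is a multiple of $\eps\delta$. Theorem~\ref{thm:rigid} then gives $\Theta\in\Q\delta$.

Let $k\geq4$ be even. We show that $B$ vanishes on $\fqmf$, which implies $B_1=0$. For $k\geq8$ this is clear, since $\fqmf$ has no generator in weight $k$.

For $k=4$ put $\lambda=\Theta G_4\in\Q$. The derivation $[D,\Theta]$ is a multiple of $\delta$, so it kills $G_4$ and $G_6$. From $[D,\Theta]G_4=0$ we get $\Theta G_6=\frac47\lambda G_2$. Then
\[
0=[D,\Theta]G_6=\tfrac{20}7\lambda\,(2G_2^2-11G_4),
\]
so $\lambda=0$. For $k=6$ the derivation $[D,\Theta]$ has weight $-4$, and the previous case gives $0=[D,\Theta]G_4=-14\,\Theta G_6$.
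\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Part (i) follows from Proposition~\ref{prop:exist} and Theorem~\ref{thm:rigid}. A derivation of weight at least zero has no constant term. So Theorem~\ref{thm:rigid} and Lemma~\ref{lem:parity} show that each homogeneous component of an element of $\fD$ is a multiple of $D$, $W$ or $\delta$, or is some $\omega_B$. Conversely, a sum $\sum_k\omega_{B^{(k)}}$ with $B^{(k)}\in\fB_k$ is finite on each word and lies in $\fD$. This proves (ii) as a statement about vector spaces.

Since $\omega_Be=B_1$ is even, $\fn$ kills $G_2,G_4,G_6$. As $\sltwo$ acts faithfully on $\fqmf$, the Lie algebra $\fD$ preserves $\fqmf$ and acts on it with kernel $\fn$. In particular, $\fn$ is an ideal, which completes (ii). An element of $\fD$ which acts as zero on $\fmes$ lies in $\fn$ and has no constant term, so it is zero.
\end{proof}

The constant term of $[\omega_A,\omega_B]$ is $A\omega_B-B\omega_A$. In the notation of \cite[Section~3.3]{BB} this is $\operatorname{preuri}(A,B)-\operatorname{preuri}(B,A)$, so the bracket induced on $\prod_k\fB_k$ is the uri bracket.

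\begin{proof}[Proof of Corollary~\ref{cor:small}]
The first statement follows from $\dim\fB_1=1$ and $\fB_2=0$. For the second, consider the swap invariant bimould
\[
B_1=(X_1+Y_1)^2,\qquad B_2=-X_1-Y_1-Y_2,\qquad B_3=\tfrac13.
\]
It vanishes on $z_1*z_2$, $z_1*\ai11$ and $z_1*z_1^2$, so it lies in $\fB_3$. The recursion \eqref{eq:Bprime} gives
\[
B_1'=B_1,\qquad B_2'=-4X_1+3X_2-3Y_1+Y_2,\qquad B_3'=\tfrac13 .
\]
With these values Definition~\ref{def:omegaB} is, term by term, the formula for $\omega_3$ in \cite[Remark~4.14]{BI}. Hence $\omega_3=\omega_B\in\fD$.

If $A\in\fB_3$ has $A_1=0$, then $A_2$ is bialternal of degree one, so it vanishes by Lemma~\ref{lem:cyclic}(i). Then $A_3$ is an alternal constant and vanishes too. So $A\in\fB_3$ is determined by the symmetric quadratic form $A_1$. For $\omega_3$ and $[\omega,\delta]$ these forms are $(X+Y)^2$ and $XY$, which are a basis.
\end{proof}

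\begin{remark}
The same results describe all $(*,\os)$-derivations. By Theorems~\ref{thm:main} and~\ref{thm:rigid} it is enough to consider a homogeneous $\Theta$ of negative weight with $\sigma\Theta\sigma=-\Theta$. Put $B=\eps\Theta$. Apply $\eps$ to \eqref{eq:linnewton}, for $\Theta$ and for its iterated commutators with $D$. This shows that $(\partial_X\partial_Y)^mB_1$ has the same value at $(t,0)$ and at $(0,t)$ for all $m$, so $B_1$ is symmetric. It is also antisymmetric, hence zero, and $\Theta=\omega_B$ by Proposition~\ref{prop:exist} and Theorem~\ref{thm:rigid}.
\end{remark}

\begin{remark}
The triple $(D,W,\delta)$ is not unique among arbitrary derivations of $\fmes$, so equivariance on $V$ cannot be dropped from Corollary~\ref{cor:small}. The derivation $G_1^3\,\omega_3$ is locally nilpotent of weight zero and kills $G_1$ and $\fqmf$. Conjugation by its exponential $g$ gives another $\sltwo$-triple which extends the one on $\fqmf$. It is different, because $gDg^{-1}G_1=DG_1+2G_1^3$, and $G_1^3\neq0$ as $\omega^3G_1^3=6$.
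\end{remark}

\section{Automorphisms}\label{sec:aut}

In this section an \emph{automorphism} is an automorphism of $(V,*)$ which commutes with $\sigma$. It respects $\os$ and acts on $\fD$ by conjugation.

\subsection{Graded automorphisms}
Let $\chi:V\to\Q$ send the empty word and all $z_k$ to $1$, and all other words to $0$. It is an algebra homomorphism for $*$. It vanishes on the image of $D$ and on $u\os v$ for non-empty words $u,v$.

\begin{lemma}\label{lem:chi}
Let $g$ be an automorphism which preserves the weight and fixes $z_1$. Then $g$ commutes with $D$, and $\chi(ge)=\chi(e)$.
\end{lemma}
\begin{proof}
By Corollary~\ref{cor:small} we have $g\omega g^{-1}=\omega$, $gDg^{-1}=cD$ and $g\delta g^{-1}=c^{-1}\delta$ for some $c\in\Q^\times$. Hence $F=\chi(ge)$ is killed by $\partial_X\partial_Y$, and we can write
\[
F=1+\sum_{n\geq1}(\alpha_nX^n+\beta_nY^n).
\]
Applying $\chi g$ to Proposition~\ref{prop:rel} gives
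\begin{gather}
\SG\Bigl(F(L_{20})-\frac2{X_{20}}-\frac2{Y_2}\Bigr)F(L_{10})=0,\label{eq:F1}\\
\exp\Bigl(-\int_0^tF(X,0)\,dX\Bigr)=1-\int_0^tF(0,Y)\,dY.\label{eq:F2}
\end{gather}
The parts of \eqref{eq:F1} of bidegree $(2,0)$ and $(0,2)$ in the $X_i$ and $Y_i$ say that
\[
5\alpha_3=\alpha_1^2+4\alpha_2,\qquad5\beta_3=\beta_1^2-4\beta_2,
\]
and \eqref{eq:F2} gives
\[
\alpha_1=1+\beta_1,\qquad\alpha_2=1+\tfrac32\beta_1+\beta_2,\qquad\alpha_3=\alpha_2+\tfrac12\alpha_1\beta_1+\tfrac13\beta_2+\beta_3.
\]
Elimination yields $\beta_2=\frac32\beta_1+\frac{15}8\beta_1^2$ and $\alpha_2=1+3\beta_1+\frac{15}8\beta_1^2$. The last polynomial has no rational root, so $\alpha_2\neq0$. For even $n\geq2$ the part of \eqref{eq:F1} of bidegree $(2,n)$ is $2\alpha_2\beta_n\SG X_{20}^2Y_1^n$, so $\beta_n=0$. In particular, $\beta_2=0$ and $\beta_1\in\{0,-\frac45\}$.

The kernel of $\omega$ in weight two is spanned by $z_2$ and $\sigma z_2$, and $g$ preserves it. Thus $gz_2=\alpha_1z_2+\beta_1\sigma z_2$, and $g$ multiplies $z_2+\sigma z_2$ by $1+2\beta_1\in\{1,-\frac35\}$. The same restriction holds for $g^2$, so $\beta_1=0$. Hence $g$ fixes $z_2$, and $\delta z_2\neq0$ gives $c=1$.

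If some $\beta_n$ were non-zero, the smallest such $n$ would be odd and at least $3$. The part of \eqref{eq:F1} of bidegree $(0,n-1)$ would then be $4\beta_n(H_0+H_1+H_2)$, with $d=n-1$, and this is non-zero. So all $\beta_n$ vanish, and \eqref{eq:F2} gives $F=1/(1-X)=\chi(e)$.
\end{proof}

\begin{proposition}\label{prop:graded}
An automorphism $g$ which preserves the weight and fixes $z_1$ is the identity.
\end{proposition}
\begin{proof}
Put $T=ge-e$. Then $\eps T=0$ and $T(0,0)=0$. By Lemma~\ref{lem:chi} also $\chi T=0$ and $\partial_X\partial_YT=DT$. Suppose that $T\neq0$. Let $s\geq1$ be the smallest depth in $T$, and let $\ell$ be the smallest lower weight occurring in this depth. Choose a leading coefficient $\tau\neq0$ as in the proof of Proposition~\ref{prop:depthone}. Then $\tau(0,0)=0$ and $\partial_X\partial_Y\tau=0$.

Both $e$ and $e+T$ satisfy \eqref{eq:fay} and the second equality in \eqref{eq:newton}. So \eqref{eq:linfay} and \eqref{eq:linnewton} hold up to terms which are at least quadratic in $T$. In depth $s$, a $\os$-product of two coefficients of $T$ has lower weight at least $2\ell+s$, and a $*$-product has lower weight at least $2\ell$. If $\ell>0$, it follows that $\tau$ satisfies \eqref{eq:system}.

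If $\ell=0$, then $s\geq2$, because $\chi T=0$ and the coefficients of $T$ are homogeneous. On the words of depth $s$ and lower weight zero, the product $*$ is, modulo higher depth, the multiplication of monomials in the $x_i^{-1}$. Replace $\tau$ by its coefficient at the lowest power of $x_s^{-1}$ which occurs. This power is positive, so the quadratic terms again do not contribute. Neither do the terms $1/(x_s-X)$ and $t/x_s$. So the new $\tau$ satisfies \eqref{eq:system} with $s-1$ in place of $s$.

In both cases Lemma~\ref{lem:scalar} shows that $\tau$ is a multiple of $(x_1-X)^{-2}$. Since $\tau(0,0)=0$, it is zero, a contradiction. Hence $h=g-1$ vanishes in depth at most one.

Suppose that $h$ vanishes in depth less than $r$, where $r\geq2$. We have
\[
h(u*v)=h(u)*v+u*h(v)+h(u)*h(v),
\]
and the last term is zero if $u$ and $v$ have total depth at most $r+1$. The same holds for $\os$. By Proposition~\ref{prop:reduction}, $h$ maps the words of depth $r$ into $\Q$. As it preserves the weight, it kills them. By induction $h=0$.
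\end{proof}

\subsection{The general case}

\begin{proof}[Proof of Theorem~\ref{thm:aut}]
An element $\Theta\in\Q\delta\oplus\fn$ lowers the weight. So it is locally nilpotent, and $\exp(\Theta)\lambda^W$ is an automorphism.

Conversely, let $g$ be an automorphism. By Theorem~\ref{thm:main},
\[
gWg^{-1}=aD+bW+N,
\]
where $a,b\in\Q$ and $N$ lowers the weight. This operator is locally finite, while $D^nz_1\neq0$ for all $n$. Hence $a=0$. An eigenvector whose component of highest weight has weight $k$ then has eigenvalue $bk$, and each $bk$ occurs. The eigenvalues are those of $W$, so $b=1$.

It follows that $g$ maps a non-zero element of weight $k$ to an element whose component of highest weight has weight $k$. Taking this component defines an automorphism $g_0$ which preserves the weight. By Proposition~\ref{prop:graded} we have $g_0=\lambda^W$, where $g_0z_1=\lambda z_1$. The map $gg_0^{-1}-1$ lowers the weight, so $\Theta=\log(gg_0^{-1})$ is defined, and it is a $\sigma$-equivariant derivation which lowers the weight. By Theorem~\ref{thm:main} it lies in $\Q\delta\oplus\fn$. This construction also recovers $\lambda$ and $\Theta$ from $\exp(\Theta)\lambda^W$, which proves uniqueness.
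\end{proof}

\end{document}
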